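\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem*{conv}{Convention}
\newtheorem*{org}{Organization}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ke}{Ker}

\begin{document}

\title{Instanton L-space knots and an odd cobordism map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Ye showed that a knot $K\subset S^3$ with an instanton L-space surgery is prime, and that its instanton knot homology has dimension at most one in each Alexander grading, with alternating $\Z_2$-gradings. We give a short proof that needs no large surgery formula, no spectral sequence, and no vanishing theorem for Giroux torsion. Two copies of $T^2\times D^2$ define an operator of odd degree on framed instanton homology, which must vanish on an L-space. Applying this to a crossing change between two cables of $K$, we find that the sutured instanton homology of the knot complement lies in one $\Z_2$-grading when the sutures have large integral slope. A dimension count in the bypass triangles then determines the instanton knot homology.
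\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Instanton Floer homology is a major source of irreducible $SU(2)$ representations of 3-manifold groups. Under a nondegeneracy condition, a rational homology sphere without such representations has the smallest possible framed instanton homology. It is therefore useful to know which knots have a surgery with this property.

For a knot $K\subset S^3$, we write $g(K)$ for its genus, $S^3_r(K)$ for its $r$-surgery, and
\[
\Delta_K(t)=\sum_{j\in\Z}a_jt^j,\qquad a_{-j}=a_j,\qquad \sum_{j}a_j=1,
\]
for its Alexander polynomial.

\begin{defn}[\cite{LY21}]
Consider the nonzero slopes $r=u/v$ for which every representation $\pi_1(S^3_r(K))\to SU(2)$ has abelian image. The knot $K$ is \textbf{$SU(2)$-abundant} if there are finitely many such slopes and, for each of them, $\Delta_K(\zeta^2)=0$ for some $\zeta$ with $\zeta^u=1$.
\end{defn}

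\begin{thm}[{\cite[Theorem 1.3]{LY21}}]\label{thm: su2}
Suppose $K\subset S^3$ is nontrivial and not $SU(2)$-abundant. Then $K$ is prime, the nonzero coefficients of $\Delta_K(t)$ are $\pm1$ and alternate in sign, and both $a_{g(K)}$ and $a_{g(K)-1}$ are nonzero.
\end{thm}

Behind this statement is a theorem about the framed instanton homology $I^\sharp(Y)$ and the instanton knot homology
\[
KHI(K)=\bigoplus_{j\in\Z}KHI(K,j)
\]
of Kronheimer and Mrowka. Both are $\Z_2$-graded complex vector spaces, and $j$ is the Alexander grading given by a Seifert surface.

\begin{defn}
An \textbf{instanton L-space} is a rational homology sphere $Y$ with $\dim I^\sharp(Y)=|H_1(Y;\Z)|$. A knot $K\subset S^3$ is an \textbf{instanton L-space knot} if $S^3_r(K)$ is an instanton L-space for some $r\in\Q$.
\end{defn}

The purpose of this paper is to give a simpler proof of the main theorem of Li and Ye.

\begin{thm}[{\cite[Theorem 1.9]{LY21}}]\label{thm: main}
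Every instanton L-space knot $K\subset S^3$ is prime. Moreover, there are integers $k\ge0$ and $n_{-k}<\dots<n_0=0<\dots<n_k$, with $n_{-i}=-n_i$, such that
\[
\dim KHI(K,j)=\begin{cases}1& j\in\{n_{-k},\dots,n_k\},\\ 0&\text{otherwise,}\end{cases}
\]
and $KHI(K,n_i)$ and $KHI(K,n_{i+1})$ have opposite $\Z_2$-gradings for $-k\le i<k$.
\end{thm}

Theorem \ref{thm: su2} is deduced from it as in \cite{LY21}.

\begin{proof}[Proof of Theorem \ref{thm: su2}]
The hypothesis makes $K$ an instanton L-space knot, by \cite[Theorem 1.1]{SZ22} if there are infinitely many slopes as in the definition, and by \cite[Corollary 4.8]{BS18} otherwise. So Theorem \ref{thm: main} applies. We combine it with the standard properties of $KHI$ listed in Theorem \ref{thm: khi}. Term (1) there gives $|a_j|=\dim KHI(K,j)\le1$ and the alternation of signs. Terms (2) and (3) give $a_{g(K)}\ne0$ and $a_{g(K)-1}\neq0$.
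\end{proof}

\subsection{A parity argument in instanton theory}\quad

Call a relatively $\Z_2$-graded vector space \textbf{pure} if it is supported in a single $\Z_2$-grading. Our proof rests on the following statement about the instanton homology $I^\omega$ of a closed 3-manifold with an admissible bundle.

\begin{thm}\label{thm: zero surgery}
Suppose $J$ is a framed knot in a closed 3-manifold $Y$, and $\omega\subset Y_0(J)$ is the core of the surgery solid torus. Suppose $Y$ and $Y_1(J)$ are instanton L-spaces, and some embedded torus in $Y_0(J)$ meets $\omega$ transversely in one point. Then $I^\omega(Y_0(J))$ is pure.
\end{thm}

The proof uses only functoriality and Floer's exact triangle. We construct an operator $\Phi$ of odd degree that commutes with the maps in the triangle. It vanishes on L-spaces by parity. On $Y_0(J)$, the torus allows us to identify the image of $\Phi$ with $I^\omega(Y_0(J))$. Exactness then places this image inside a pure subspace.

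Let $M$ be the complement of $K\subset S^3$, and let $\gamma_n\subset\partial M$ consist of two oppositely oriented curves of slope $n$. The $(2,2n-1)$- and $(2,2n+1)$-cables of $K$ differ by a crossing change. If $Y$ is an integral surgery on the first cable and $J$ is the crossing circle, then $Y_0(J)$ is a closure of the sutured manifold $(M,\gamma_n)$. This gives the next result.

\begin{thm}\label{thm: pure}
Suppose $K\subset S^3$ is nontrivial and $S^3_r(K)$ is an instanton L-space for some $r>0$. Then the sutured instanton homology $SHI(M,\gamma_n)$ is pure for all sufficiently large integers $n$.
\end{thm}

Once these spaces are pure, their graded dimensions can be read off from $\Delta_K(t)$. Each $KHI(K,j)$ lies in two bypass triangles, and the four other vertices of these triangles turn out to have total dimension two. Hence $\dim KHI(K,j)\le1$.

\subsection{Relation to earlier work}\quad

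The Heegaard Floer model for Theorem \ref{thm: main} is due to Ozsv\'ath and Szab\'o \cite{OS05}. The proof in \cite{LY21}, which is the only earlier one we know in instanton theory, builds enough structure to follow their argument. It constructs two spectral sequences from $KHI$ to $I^\sharp$, lifts them to differentials, forms bent complexes, and proves a large surgery formula by the octahedral axiom. In place of the equation $\partial^2=0$ on $CFK^\infty$, it proves that Giroux torsion kills instanton contact elements and contact gluing maps. An induction on the Alexander grading finishes the argument.

None of these steps occurs here, and we do not recover those results, which have other uses. Apart from a classical formula for surgery on cables, everything we quote belongs to the published background of \cite{LY21}. No result proved in \cite{LY21} is used.

\begin{rem}
Several ideas are borrowed. The relation between zero surgery on a crossing circle and the oriented resolution is Floer's \cite{Flo90,BD95,KM10a}. Cables of instanton L-space knots were used by Baldwin and Sivek \cite{BS23} to prove strong quasipositivity. The operator $\Phi$ is suggested by the factor $H_*(S^3)$ in Scaduto's form \cite[Theorem 1.3]{Sca15} of Fukaya's connected sum theorem \cite{Fuk96}, and by the basepoint action in Zemke's graph TQFT \cite{Zem15}. We need no comparison with either. Finally, we deduce primeness from the dimension bound by the argument of Baldwin and Vela-Vick \cite{BVV18}, as Li and Ye do.
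\end{rem}

\begin{rem}
Theorem \ref{thm: pure} and Lemma \ref{lem: dimensions} give $\dim SHI(M,\gamma_n)=n$ for large $n$. In other words, the dual knot in $S^3_n(K)$ is instanton Floer simple. Li and Ye obtain this from their large surgery formula, whereas for us it is the first step. See \cite{RR17} for the Heegaard Floer counterpart and \cite{LY25} for a converse.
\end{rem}

\begin{org}
Section \ref{sec: prelim} states the background results. Section \ref{sec: odd} introduces $\Phi$ and proves Theorem \ref{thm: zero surgery}. Section \ref{sec: knots} proves Theorem \ref{thm: pure} and then Theorem \ref{thm: main}.
\end{org}

\begin{conv}
Manifolds of dimension three and four are smooth, compact, and oriented. Floer homology has complex coefficients, and eigenspaces are generalized eigenspaces. We write $\doteq$ for equality up to a nonzero scalar. A knot is \textbf{prime} if it is not a connected sum of two nontrivial knots.
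\end{conv}

\section{Preliminaries on instanton homology}\label{sec: prelim}

This section records the known results on which the proof depends.

\subsection{Closed 3-manifolds}\quad

We refer to \cite[Section 2]{BS23} and \cite{Sca15} for the following material. A pair $(Y,\omega)$, consisting of a closed connected 3-manifold and a closed 1-submanifold, is \textbf{admissible} if $\omega$ has odd intersection with some closed oriented surface. It has a finite-dimensional $\Z_2$-graded instanton homology $I^\omega(Y)$. Up to isomorphism, this depends on $\omega$ only through its class in $H_1(Y;\Z_2)$. It is the direct sum of the eigenspaces $I^\omega(Y)_{2}$ and $I^\omega(Y)_{-2}$ of the operator $\mu(\pt)$, and these are isomorphic as $\Z_2$-graded spaces.

A cobordism $(W,\nu)$ between admissible pairs $(Y,\omega)$ and $(Y',\omega')$ induces a map $I(W)$, defined up to sign. Here $\nu$ is a surface specifying the bundle, and we omit it from the notation. Products induce the identity, and gluing along an admissible pair corresponds to composition. The map $I(W)$ is homogeneous of degree
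\begin{equation}\label{eq: degree}
\tfrac12\big(\chi(W)+\sigma(W)+b_1(Y')-b_1(Y)\big)\pmod 2;
\end{equation}
see \cite[Section 2.6]{KM10a}.

Let $\omega_0=\{\pt\}\times S^1\subset T^2\times S^1=T^3$. For any pair $(Y,\omega)$, admissible or not, put
\[
\II(Y,\omega)=I^{\omega\cup\omega_0}(Y\# T^3),\qquad \II(Y)=\II(Y,\emptyset).
\]
The framed instanton homology $I^\sharp(Y)$ is the $2$-eigenspace of $\mu(\pt)$ in $\II(Y)$, so $\II(Y)$ consists of two copies of it. For a rational homology sphere, $\chi(I^\sharp(Y))=|H_1(Y;\Z)|$ by \cite[Corollary 1.4]{Sca15}. Therefore
\begin{equation}\label{eq: L-space}
\II(Y)\text{ is pure whenever $Y$ is an instanton L-space.}
\end{equation}

\begin{thm}[{Floer \cite{Flo90,BD95}; see \cite[Theorem 2.1 and Section 7.5]{Sca15}}]\label{thm: triangle}
Suppose $J\subset Y$ is a framed knot and $\omega\subset Y_0(J)$ is the core of the surgery solid torus. Then there is an exact sequence
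\[
\II(Y)\xrightarrow{f_0}\II(Y_0(J),\omega)\xrightarrow{f_1}\II(Y_1(J)).
\]
The maps are induced by 2-handle cobordisms which, together with their bundles, are products away from a neighborhood of $J$.
\end{thm}

\begin{thm}[{\cite[Theorem 4.20]{BS18}}]\label{thm: slopes}
For a nontrivial knot $K\subset S^3$, the set of $r>0$ such that $S^3_r(K)$ is an instanton L-space is either empty or equal to $[N,\infty)\cap\Q$ for some positive integer $N$.
\end{thm}

\subsection{Sutures on the knot complement}\label{subsec: sutures}\quad

Let $K\subset S^3$ be a knot of genus $g$, with complement $M=S^3\setminus\operatorname{int}N(K)$. For $n\ge1$, write
\[
V_n=SHI(M,\gamma_n).
\]
We recall the definition, taking an annulus $A$ as the auxiliary surface. Form
\[
\widetilde M_n=M\cup([-1,1]\times A)
\]
by gluing $[-1,1]\times\partial A$ to a neighborhood of $\gamma_n$. The boundary of $\widetilde M_n$ consists of two tori. Identifying them by any diffeomorphism that produces an oriented manifold gives a \textbf{closure} $Z$. After an isotopy of the gluing map, an arc $[-1,1]\times\{\pt\}$ closes up to a curve $\omega$, and
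\begin{equation}\label{eq: closure}
V_n\cong I^\omega(Z)_2
\end{equation}
as relatively $\Z_2$-graded spaces. Independence of the closure is proved in \cite[Section 7.4]{KM10b}. See also \cite[Sections 2.2 and 2.6]{KM10a} for closures of genus one and for the relative grading.

The space $KHI(K)$ is defined in the same way from meridional sutures. Mirroring $K$ replaces it by its dual, preserving the relative $\Z_2$-grading and the Alexander grading up to sign.

\begin{thm}\label{thm: khi}
For a knot $K\subset S^3$ of genus $g$, the following hold.
\begin{enumerate}[(1)]
\item $\sum_j\chi(KHI(K,j))\,t^j=\pm\Delta_K(t)$ \cite{KM10a,Lim10}.
\item $KHI(K,j)=0$ for $|j|>g$. The space $KHI(K,g)$ is nonzero, and it has dimension one only if $K$ is fibered \cite{KM10b,KM10a}.
\item If $K$ is fibered and $g\ge1$, then $KHI(K,g-1)\neq0$ \cite[Theorem 1.7]{BS22}.
\end{enumerate}
\end{thm}

A Seifert surface also gives a grading on $V_n$, compatible with the $\Z_2$-grading \cite{Li21}. We center it, so that
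\[
V_n=\bigoplus_{i\in\Z+\frac{n-1}{2}}V_n(i)
\]
and the extreme nonzero summands are at $i=\pm(g+\frac{n-1}2)$; see \cite[Lemma 4.12]{LY22}. In particular $V_n\ne0$. The bypass triangle of Baldwin and Sivek \cite[Theorem 1.21]{BS22} has the following graded form.

\begin{prop}[{\cite[Proposition 5.5]{Li21}, \cite[Proposition 4.14]{LY22}}]\label{prop: bypass}
For $n\ge1$ and each choice of sign, there is an exact triangle $V_n\to V_{n+1}\to KHI(K)\to V_n$ which is the direct sum over $j\in\Z$ of exact triangles
\begin{equation}\label{eq: bypass}
V_n\big(j\pm\tfrac{n+1}2\big)\to V_{n+1}\big(j\pm\tfrac n2\big)\to KHI(K,j)\to V_n\big(j\pm\tfrac{n+1}2\big).
\end{equation}
\end{prop}

The references use the reversed orientation and sutures of slope $-n$, so we have applied them to the mirror of $K$. A bypass triangle is a surgery triangle for suitable closures. Hence its three maps are homogeneous for the $\Z_2$-gradings, and the sum of their degrees is odd; see \cite[Section 2]{LY23}.

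\section{An odd cobordism map}\label{sec: odd}

In this section, we define $\Phi$, establish its properties, and deduce Theorem \ref{thm: zero surgery}.

\begin{cons}\label{cons: phi}
Regard $(T^3,\omega_0)$ as the boundary of $(T^2\times D^2,\{\pt\}\times D^2)$. Given any pair $(Y,\omega)$ and a ball $B\subset Y\setminus\omega$, form the boundary connected sum
\[
X_Y=([0,1]\times Y)\,\natural\,(T^2\times D^2)
\]
inside $\{1\}\times B$. With the surface $([0,1]\times\omega)\sqcup(\{\pt\}\times D^2)$, this is a cobordism from $(Y,\omega)$ to $(Y\#T^3,\omega\cup\omega_0)$. Reversing its orientation gives a cobordism $X_Y^\dagger$ in the opposite direction. Set
\[
W_Y=X_Y^\dagger\cup_Y X_Y:\ Y\#T^3\longrightarrow Y\#T^3.
\]
The two ends of $W_Y$ are admissible even when $(Y,\omega)$ is not. So we may define
\[
\Phi_Y=I(W_Y):\II(Y,\omega)\to\II(Y,\omega).
\]
\end{cons}

\begin{lem}\label{lem: odd}
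The operator $\Phi_Y$ has odd degree. In particular, it vanishes on $\II(Y)$ if $Y$ is an instanton L-space.
\end{lem}
\begin{proof}
We have $\chi(X_Y)=-1$, so $\chi(W_Y)=-2$. Also $\sigma(W_Y)=-\sigma(X_Y)+\sigma(X_Y)=0$. The two ends agree, so the degree \eqref{eq: degree} is odd. An odd endomorphism of a pure space is zero, and \eqref{eq: L-space} gives the second claim.
\end{proof}

\begin{lem}\label{lem: natural}
In Theorem \ref{thm: triangle}, choose $B$ away from the neighborhood of $J$. Then
\[
f_1\circ\Phi_{Y_0(J)}\doteq\Phi_{Y_1(J)}\circ f_1.
\]
\end{lem}
\begin{proof}
The cobordism defining $\Phi$ is a product outside the region $B\#T^3$, and the cobordism defining $f_1$ is a product over that region. The same holds for their bundles. Stacking them in either order thus gives the same cobordism with the same bundle. In both orders the gluing is along an admissible pair, so the composition law applies.
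\end{proof}

If $(Z,\omega)$ is itself admissible, each half of $W_Z$ induces a map:
\[
\iota=I(X_Z):I^\omega(Z)\to\II(Z,\omega),\qquad \pi=I(X_Z^\dagger):\II(Z,\omega)\to I^\omega(Z).
\]
In this case $\Phi_Z\doteq\iota\circ\pi$.

\begin{lem}\label{lem: torus}
Suppose an embedded torus $R\subset Z$ meets $\omega$ transversely in one point. Then $\iota$ is injective and $\pi$ is surjective.
\end{lem}
\begin{proof}
We find $X_Z$ inside the product cobordism $([0,1]\times Z,[0,1]\times\omega)$. The torus $\{\frac12\}\times R$ has trivial normal bundle and meets $[0,1]\times\omega$ transversely in one point. So it has a tubular neighborhood which, as a pair, is $(T^2\times D^2,\{\pt\}\times D^2)$. Join this neighborhood to a thin collar $[0,\varepsilon]\times Z$ by a thickened arc that starts in $\{\varepsilon\}\times B$ and misses $[0,1]\times\omega$. The union is a copy of $X_Z$, and it meets $[0,1]\times\omega$ in the surface of Construction \ref{cons: phi}.

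The rest of the product is a cobordism $X'$ from $(Z\#T^3,\omega\cup\omega_0)$ to $(Z,\omega)$. By functoriality,
\[
I(X')\circ\iota\doteq I([0,1]\times Z)\doteq\mathrm{id}.
\]
Reflecting this decomposition in the interval coordinate gives $\pi\circ I((X')^\dagger)\doteq\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: zero surgery}]
Let $Z=Y_0(J)$. Since $Y_1(J)$ is an instanton L-space, Lemmas \ref{lem: odd} and \ref{lem: natural} give
\[
f_1\circ\iota\circ\pi\doteq f_1\circ\Phi_Z\doteq\Phi_{Y_1(J)}\circ f_1=0.
\]
The map $\pi$ is surjective by Lemma \ref{lem: torus}, so
\[
\im\iota\subset\ke f_1=\im f_0.
\]
The right side is pure, because $\II(Y)$ is pure and $f_0$ is homogeneous. As $\iota$ is homogeneous and injective, $I^\omega(Z)$ is pure.
\end{proof}

\section{Knots with instanton L-space surgeries}\label{sec: knots}

We now apply Theorem \ref{thm: zero surgery} to a knot $K\subset S^3$, keeping the notation of Subsection \ref{subsec: sutures}.

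\subsection{Cables and closures}\quad

Let $C_q$ be the $(2,q)$-cable of $K$. It is the closure of the 2-braid $\sigma_1^q$ in $N(K)$, taken with the Seifert framing. For $n\ge1$, present $C_{2n-1}$ by the braid $\sigma_1^{2n}\sigma_1^{-1}$. Changing the last crossing gives $C_{2n+1}$, and its oriented resolution gives the two-component link $C_{2n}$.

Let $J$ be a crossing circle for this crossing, with its Seifert framing in $S^3$. Thus $J$ bounds a disk $D$ that meets $C_{2n-1}$ in two points of opposite sign, and $(+1)$-surgery on $J$ changes the crossing.

\begin{lem}\label{lem: closure}
Suppose $m$ is an odd integer and $Y=S^3_m(C_{2n-1})$. Let $Z=Y_0(J)$, and let $\omega\subset Z$ be the core of the surgery on $J$. Then the following hold.
\begin{enumerate}[(1)]
\item $Y_1(J)\cong S^3_m(C_{2n+1})$.
\item There is a torus $R\subset Z$ meeting $\omega$ transversely in one point.
\item $V_n\cong I^\omega(Z)_2$ as relatively $\Z_2$-graded spaces.
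\end{enumerate}
\end{lem}
\begin{proof}
Blowing down $J$ does not change the coefficient $m$, because $J$ has linking number zero with $C_{2n-1}$. This proves (1). For the rest, we show that $Z$ is a closure of $(M,\gamma_n)$.

First, $\widetilde M_n$ is the complement of $C_{2n}$. Indeed, identify $N(K)$ with $S^1\times D^2$ using the framing $n$, and let $A$ be the product of $S^1$ with a diameter. Then $\partial A=\gamma_n$. Removing $[-1,1]\times A$ from $N(K)$ leaves two solid tori, whose cores form $C_{2n}$.

Next, cap off $D$ to a sphere $\Sigma\subset S^3_0(J)$, which meets $\omega$ once. Let $E$ be the complement of $C_{2n-1}$ in $S^3_0(J)$. Then $A_1=\Sigma\cap E$ is an annulus bounded by two meridians of $C_{2n-1}$. Cutting $E$ along $A_1$ gives the complement of $C_{2n}$, as in the proof of \cite[Theorem 3.1]{KM10a}. To see this, cut $S^3_0(J)$ along $\Sigma$, and fill each boundary sphere with a ball containing an unknotted arc that joins the two loose ends of the knot. The result is $S^3$, with the two strands through $D$ cut and rejoined on each side of $D$. This link is the oriented resolution $C_{2n}$. Each added ball is a tubular neighborhood of its arc, so the complement of the link is $E$ cut along $A_1$.

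Finally, $Z$ is the union of $E$ and a solid torus $U$. Since $m$ is an integer, the two components of $\partial A_1$ are longitudes of $U$. They bound an annulus $A_2$ that splits $U$ into two solid tori. Put $R=A_1\cup A_2$. Then $Z$ cut along $R$ is obtained from $E$ cut along $A_1$ by attaching these two solid tori, each along a longitudinal annulus. Such attachments do not change the diffeomorphism type, so $Z$ cut along $R$ is $\widetilde M_n$. Its boundary consists of two tori, so $R$ is a two-sided torus and $Z$ is a closure of $(M,\gamma_n)$. This proves (2).

Since $H_1(Z;\Z)\cong\Z\oplus\Z/m$ and $m$ is odd, $H_1(Z;\Z_2)$ has only one nonzero element. Both $\omega$ and the curve used in \eqref{eq: closure} represent it, because each meets $R$ once. Hence (3) follows from \eqref{eq: closure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: pure}]
Let $N$ be the integer given by Theorem \ref{thm: slopes} for $K$, and let $n\ge N+1$. For odd $q$, Gordon's formula \cite[Corollary 7.3]{Gor83} states that $S^3_{2q\pm1}(C_q)\cong S^3_{(2q\pm1)/4}(K)$. In particular,
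\[
S^3_{4n-1}(C_{2n-1})\cong S^3_{n-1/4}(K)\quad\text{and}\quad S^3_{4n+1}(C_{2n+1})\cong S^3_{n+1/4}(K)
\]
are instanton L-spaces. By Theorem \ref{thm: slopes} for the nontrivial knot $C_{2n-1}$, so is $S^3_{4n+1}(C_{2n-1})$. Take $m=4n+1$ in Lemma \ref{lem: closure}. By terms (1) and (2), Theorem \ref{thm: zero surgery} applies and shows that $I^\omega(Z)$ is pure. By term (3), $V_n$ is pure.
\end{proof}

\subsection{Counting dimensions}\quad

This subsection uses only the bypass triangles and Theorem \ref{thm: khi}.

\begin{lem}\label{lem: dimensions}
Suppose $n\geq1$, and $V_n$ and $V_{n+1}$ are pure. Then for $l\in\{n,n+1\}$ and $i\in\Z+\frac{l-1}2$,
\[
\dim V_l(i)=\sum_{|s-i|\le (l-1)/2}a_s.
\]
\end{lem}
\begin{proof}
Put $p_l(t)=\sum_i\dim V_l(i)\,t^i$. By purity, this is the graded Euler characteristic of $V_l$ up to sign. In an exact triangle of odd total degree, the three Euler characteristics sum to zero with signs determined by the degrees of the maps. So \eqref{eq: bypass} gives
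\[
\Delta_K(t)=\epsilon_\pm\,t^{\mp n/2}\,p_{n+1}(t)+\delta_\pm\,t^{\mp(n+1)/2}\,p_n(t)
\]
for some $\epsilon_\pm,\delta_\pm\in\{1,-1\}$. At $t=1$ the left side is $1$, while $p_n(1)$ and $p_{n+1}(1)$ are positive integers. Hence $\delta_\pm=-\epsilon_\pm$, and both $\epsilon_+$ and $\epsilon_-$ equal $\epsilon=p_{n+1}(1)-p_n(1)$. The two equations become
\[
p_{n+1}=t^{-1/2}p_n+\epsilon\,t^{n/2}\Delta_K=t^{1/2}p_n+\epsilon\,t^{-n/2}\Delta_K.
\]
Solving them, we obtain
\[
p_l(t)=\epsilon\,\frac{t^{l/2}-t^{-l/2}}{t^{1/2}-t^{-1/2}}\,\Delta_K(t)\qquad\text{for }l=n,n+1.
\]
Since $p_n(1)>0$, we have $\epsilon=1$. Now compare coefficients.
\end{proof}

\begin{prop}\label{prop: count}
Suppose $K$ has genus $g\geq1$, and $V_n$ and $V_{n+1}$ are pure for some $n\ge2g$. Then $\dim KHI(K,j)=|a_j|\le1$ for all $j$, and the nonzero $a_j$ alternate in sign.
\end{prop}
\begin{proof}
Both $KHI(K,j)$ and $a_j$ vanish for $|j|>g$, so let $|j|\le g$. Put $b_j=\sum_{s\ge j}a_s$. Since $j+n\ge g$ and $j-n\le-g$, Lemma \ref{lem: dimensions} gives
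\begin{align*}
\dim V_{n+1}\big(j+\tfrac n2\big)&=b_j,& \dim V_n\big(j+\tfrac{n+1}2\big)&=b_{j+1},\\
\dim V_{n+1}\big(j-\tfrac n2\big)&=1-b_{j+1},& \dim V_n\big(j-\tfrac{n+1}2\big)&=1-b_j.
\end{align*}
The two triangles \eqref{eq: bypass} therefore yield
\[
\dim KHI(K,j)\le b_j+b_{j+1}\quad\text{and}\quad\dim KHI(K,j)\le2-b_j-b_{j+1}.
\]
Adding these, we get $\dim KHI(K,j)\le1$. By Theorem \ref{thm: khi}(1), this dimension is $|a_j|$.

The four dimensions above are nonnegative, so $b_j,b_{j+1}\in\{0,1\}$. The numbers $a_j=b_j-b_{j+1}$ are thus the successive differences of a sequence of zeros and ones, and the nonzero ones alternate in sign.
\end{proof}

\subsection{Connected sums}\quad

For primeness we need the K\"unneth formula with its Alexander grading. A more general version appears in \cite{LY21}. For knots in $S^3$, it follows directly from Floer's excision theorem.

\begin{lem}\label{lem: kunneth}
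For knots $K_1,K_2\subset S^3$,
\[
KHI(K_1\#K_2,j)\cong\bigoplus_{j_1+j_2=j}KHI(K_1,j_1)\otimes KHI(K_2,j_2).
\]
\end{lem}
\begin{proof}
We use the closure of \cite[Sections 2.4 and 2.5]{KM10a}. Let $F$ be a torus with one open disk removed, and let $\alpha,\beta\subset F$ be simple closed curves meeting once. Put $Z(K)=M\cup(F\times S^1)$, where the $S^1$ factor is glued to the meridian and $\partial F$ to the boundary of a Seifert surface $S$. Then $KHI(K,j)$ is the $2j$-eigenspace of $\mu(\bar S)$ on $I^\beta(Z(K))_2$, where $\bar S=S\cup F$.

Cut $Z(K_1)$ and $Z(K_2)$ along the tori $\alpha_i\times S^1$ and reglue crosswise. The surfaces $F_1,F_2$ merge into a torus $F'$ with two open disks removed, and $\beta_1,\beta_2$ merge into one curve $\beta$. Write $F'=F\cup P$, where $F$ is a neighborhood of the union of $\beta$ and one of the cutting curves, and $P$ is a pair of pants. Now $M_1\cup(P\times S^1)\cup M_2$ is the complement of $K_1\#K_2$, with Seifert surface $S=S_1\cup P\cup S_2$. So the reglued manifold is $Z(K_1\#K_2)$.

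The associated cobordism is a product away from the tori, and is the product of $\alpha\times S^1$ with a saddle near them. Floer's excision theorem \cite{BD95}, in the form \cite[Theorem 7.7]{KM10b}, says that it induces an isomorphism
\[
I^{\beta_1}(Z(K_1))_2\otimes I^{\beta_2}(Z(K_2))_2\longrightarrow I^\beta(Z(K_1\#K_2))_2.
\]
In this cobordism, the product of $\alpha$ with the saddle extends to a homology from $\bar S_1\sqcup\bar S_2$ to $\bar S$. Hence the isomorphism intertwines $\mu(\bar S_1)\otimes1+1\otimes\mu(\bar S_2)$ with $\mu(\bar S)$. Taking eigenspaces proves the lemma.
\end{proof}

\subsection{Proof of the main theorem}\quad

\begin{proof}[Proof of Theorem \ref{thm: main}]
The unknot has one-dimensional $KHI$, in Alexander grading zero, so assume $K$ is nontrivial. An instanton L-space slope is nonzero, and the conclusion is unchanged by mirroring. We may therefore assume that $K$ has a positive instanton L-space slope.

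By Theorem \ref{thm: pure}, the spaces $V_n$ and $V_{n+1}$ are pure for some $n\ge2g(K)$. By Proposition \ref{prop: count}, we have $\dim KHI(K,j)=|a_j|\le1$ for all $j$. The set of $j$ with $a_j\ne0$ is symmetric, and it contains $0$ because $a_0=1-2\sum_{j>0}a_j$ is odd. List its elements as $n_{-k}<\dots<n_k$. Up to an overall shift, the $\Z_2$-grading of $KHI(K,n_i)$ is given by the sign of $a_{n_i}$. These signs alternate by Proposition \ref{prop: count}.

It remains to prove that $K$ is prime, for which we follow \cite{BVV18}. Suppose $K=K_1\#K_2$, where $g_i=g(K_i)\ge1$. By Lemma \ref{lem: kunneth}, the space $KHI(K_1,g_1)\otimes KHI(K_2,g_2)$ has dimension at most one. By Theorem \ref{thm: khi}(2), both factors have dimension one and both knots are fibered. By Theorem \ref{thm: khi}(3), the two summands
\[
KHI(K_1,g_1)\otimes KHI(K_2,g_2-1)\quad\text{and}\quad KHI(K_1,g_1-1)\otimes KHI(K_2,g_2)
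\]
of $KHI(K,g_1+g_2-1)$ are then nonzero. This contradicts $\dim KHI(K,g_1+g_2-1)\le1$.
\end{proof}

\end{document}
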